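\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\co}{\colon\thinspace}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Regular homotopies of surfaces and total curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\sloppy

\begin{abstract}
For any two regularly homotopic immersions of a closed surface into $3$-space, we determine how much total absolute curvature is needed to deform one into the other. The min-max value is the larger of their own total curvatures, except when a sphere of total curvature below $8\pi$ has to be turned inside out. In that case the value is $8\pi$, and it is never attained. The proof rests on deciding which deformations of a height function lift to regular homotopies.
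\end{abstract}

\maketitle

\section{Introduction}

The \textit{total curvature} of an immersion $f$ of a closed surface $\Sigma$ into $\R^3$ is $\kappa(f)=\int_\Sigma|K|\,dA$. It equals $2\pi$ times the mean number of critical points of a linear height function \cite{CL}. Two immersions $f_0,f_1$ are \textit{regularly homotopic} if a path $\{f_t\}$ of immersions joins them. The \textit{cost} of such a pair is
\[
\cost(f_0,f_1)=\inf_{\{f_t\}}\ \max_{0\le t\le1}\kappa(f_t).
\]
The Smale--Hirsch theorem tells us when a path exists, but gives no control of its curvature.

Ekholm \cite{E1} posed the problem of computing the analogous number for closed curves, and solved it on flat surfaces and in the hyperbolic plane. For surfaces he constructed sphere eversions with $\kappa<8\pi+\varepsilon$ and asked for the exact value \cite{E2}. A preprint of Borb\'ely \cite{Bor} gives the matching lower bound $8\pi$ by dividing the boundary of the convex hull according to the direction of the normal. We use the same division, but do not rely on his proof. Pinkall \cite{P2} showed that $\inf\kappa=2\pi(4-\chi(\Sigma))$ in each regular homotopy class. Kudryavtseva \cite{Ku} lifted deformations of Morse functions to regular homotopies, without regard to curvature. These results leave open the cost of a general pair of spheres, and of pairs of immersions of any other surface.

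In this paper we compute the cost of every pair, for every closed connected surface, orientable or not (Theorem~\ref{thm:main}). The answer is
\[
\cost(f_0,f_1)=\max\{\kappa(f_0),\kappa(f_1)\},
\]
with one exception. Spheres with $\kappa\le8\pi$ carry a sign, and a regular homotopy which changes this sign has to exceed $8\pi$ strictly. The exception comes from an inequality for immersed spheres of any even dimension (Theorem~\ref{thm:ineq}), which also applies to eversions of $S^6$.

The scheme resembles that of Takase and Tanaka \cite{TT}, who proved that no eversion is covered by an isotopy in $\R^4$. They close off a deformation by caps and count quadruple points. A lift forces the count on the closed object to vanish modulo $2$, whereas a mirror image forces it not to. We consider the plane sections of a surface, with tangencies in place of quadruple points. The resulting count of a cap gives the lower bound. For the upper bound we go in the opposite direction, and lift a deformation of a projection whenever the counts allow it. No theorem of \cite{TT} is needed.

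All manifolds and immersions are smooth, and $\Sigma$ is closed and connected. The following notation is used throughout.
\begin{itemize}
\item A map into $\R^3=\R^2\times\R$ is written $f=(g,h)$. We call $h$ its \textit{height}, and put $f^\delta=(\delta g,h)$ for $\delta>0$.
\item $j\co S^2\to\R^3$ is the inclusion, and $j^*$ is its mirror image in a vertical plane.
\item $\|x\|$ is the distance from $x\in\R$ to $2\pi\Z$.
\end{itemize}

\section{Lifting height functions}\label{sec:lift}

Fix $\omega>0$, and let $\mathcal I_\omega$ be the space of immersions $\Sigma\to\R^3$ with $\kappa<\omega$.

For $f=(g,h)$ and $w\in\R^2$, let $n_f(w)$ be the number of critical points of $h+\ip wg$. The area formula for the Gauss map, followed by central projection of the sphere of directions, gives
\begin{equation}\label{eq:poisson}
\kappa\bigl(\delta g,\,h+\ip ug\bigr)=\int_{\R^2}\frac{\delta\,n_f(w)\,dw}{(\delta^2+|w-u|^2)^{3/2}}.
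\end{equation}
Consequently, if $n_f(w)\le n$ for almost all $|w|\le r$, then
\begin{equation}\label{eq:stretch}
\kappa(f^\delta)\le2\pi n+\delta(1+r^{-2})^{3/2}\kappa(f).
\end{equation}
This use of stretching goes back to Milnor \cite{Mi}. Both formulas involve only the Gauss map. They therefore hold for any smooth map equipped with a smooth field of normal lines, if $\kappa$ and $n_f$ are defined through that field.

\begin{definition}
A \textit{needle} is an immersion whose height is a Morse function with fewer than $\omega/2\pi$ critical points. For a needle $f$, let $[f]$ be the path component of $\mathcal I_\omega$ which contains $f^\delta$ for all small $\delta$.
\end{definition}

By \eqref{eq:stretch} and compactness, $[f]$ is constant along a path of needles. The same holds across a generic death of two critical points of the height, because a small perturbation splits a death point into at most two critical points.

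\begin{lemma}\label{lem:needle}
Every path component of $\mathcal I_\omega$ is $[f]$ for some needle $f$.
\end{lemma}

\begin{proof}
Let $f=(g,h)\in\mathcal I_\omega$, and let $U(u,\delta)$ denote \eqref{eq:poisson}. This is the Poisson integral of $2\pi n_f$, so it is harmonic on the upper half-space. The set $\Omega$ of those $u$ for which $h+\ip ug$ is Morse is open and has full measure, and $n_f$ is locally constant on it. Hence $U$ extends continuously to $\Omega$, with values $2\pi n_f$.

Let $D$ be the component of $\{U<\omega\}$ containing $(0,1)$. The function $V$ equal to $\omega-U$ on $D$ and to $0$ elsewhere is continuous, bounded, subharmonic and not identically zero. Above any plane $\delta=\delta_0$ it is at most the Poisson integral of its restriction to that plane. Letting $\delta_0\to0$, we see that $\limsup V>0$ at some $u\in\Omega$. Then $2\pi n_f(u)<\omega$, and $D$ contains a half-ball about $u$. A path in $D$ now shows that $f\in[(g,h+\ip ug)]$.
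\end{proof}

Let $h$ have finitely many critical points, and let $\Sigma_h$ be their complement. An immersion $(g,h)$ determines two things. At each critical point $x$, the isomorphism $dg_x$ gives an orientation $o(x)$ of $T_x\Sigma$. On $\Sigma_h$, the line $dg(\ker dh)$ defines a map to $\R P^1$, whose class, measured in full turns, is an element $a\in H^1(\Sigma_h;\frac12\Z)$. The value of $a$ on a level circle is the turning number of its image in $\R^2$. We have:
\begin{itemize}
\item[(A1)] $2a\equiv w_1(\Sigma)\pmod 2$;
\item[(A2)] $a$ takes the value $\ind_x\nabla h$ on a small loop about $x$ oriented by $o(x)$.
\end{itemize}
Call a pair $(a,o)$ with these properties \textit{admissible}. If $h$ is Morse, then $a$ determines $o$. The following is a form of the realization results of \cite{Ku}.

\begin{proposition}\label{prop:h}
Every admissible pair comes from an immersion with height $h$, unique up to a regular homotopy which keeps the height fixed. The immersion may be prescribed near a compact subsurface whose boundary lies in $\Sigma_h$, provided that it induces the given pair there.
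\end{proposition}

\begin{proof}
Identify $\R^2$ with $\C$, and put $L=\ker dh$ on $\Sigma_h$. The relation $dg|_L\ne0$ is open. It is also ample, since it meets each principal plane in nothing, everything, or the complement of a point. By Gromov's convex integration theorem, open ample relations satisfy the relative and parametric $h$-principle \cite[Chapter~18]{EM}. Up to a contractible choice, a formal solution is an injective bundle map $\varphi\co L\to\C$.

Since $w_1(L)=w_1(\Sigma)$, condition (A1) provides a $\varphi$ of class $a$. Near each critical point where $g$ is not already prescribed, let $g$ be a chart inducing $o$. Wherever $g$ is now defined, the quotient $(dg|_L)/\varphi$ has a logarithm, by (A2) and the hypothesis. Cutting off this logarithm, we make $\varphi$ agree with $dg|_L$ there. The $h$-principle gives the immersion.

Suppose that $g_0$ and $g_1$ induce the same pair, so that $dg_1|_L=e^{w}dg_0|_L$ for a function $w$ on $\Sigma_h$. Near each critical point join $g_0$ to $g_1$ by charts $g_s$, and write $dg_s|_L=e^{w_s}dg_0|_L$ with $w_0=0$. Then $w_1-w$ is a constant in $2\pi i\Z$. Composing $g_s$ with a suitable loop of rotations makes it zero. Extend $w_s$ to a homotopy from $0$ to $w$ on $\Sigma_h$, and apply the $h$-principle with one parameter.
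\end{proof}

For a needle we may thus write $[f]=[h,a]$. Along a path $h_s$ of Morse functions the surfaces $\Sigma_{h_s}$ form a bundle, so $a$ is carried to classes $a_s$. We call this \textit{transport}. It fixes the subgroup $H^1(\Sigma;\Z)$. If $(g,h_s)$ realizes $a_s$, then $(g,h_{s'})$ realizes $a_{s'}$ for $s'$ near $s$. Hence \textit{transport does not change $[h,a]$}.

\begin{theorem}[Matveev, see \cite{Ku,Mak}]\label{thm:matveev}
Two Morse functions on $\Sigma$ with the same number of maxima and the same number of minima are joined by a path of Morse functions.
\end{theorem}

\begin{lemma}\label{lem:perm}
Every permutation of the saddles of a Morse function is induced by a loop of Morse functions which returns each extremum to itself.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:matveev}, one function with the given numbers of critical points suffices. Take one whose $k\ge2$ saddles all lie on the zero level, with the maxima above and the minima below. The zero level is a connected graph whose complementary regions are discs, with opposite signs across each edge. Contract a maximal tree. The new graph is the zero set of a function which equals $\operatorname{Re}z^{k+1}$ near the vertex, and whose only other critical points are one nondegenerate extremum in each disc.

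Near the vertex, use a cut-off to replace $z^{k+1}$ by $(k+1)\int_0^z\prod_{i}(\xi-z_i)\,d\xi$, where $z_1,\dots,z_k$ are small and distinct. The result is a Morse function with saddles $z_i$. Moving the $z_i$ gives every permutation.
\end{proof}

Let $c$ be a nonseparating simple closed curve. Take coordinates $(s,t)$ on a band about $c=\{t=0\}$, where $(s+2\pi,t)$ is identified with $(s,t)$ if $c$ is two-sided and with $(s,-t)$ otherwise. An \textit{arch over $c$} is a Morse function equal to $\cos s-10t^2$ for $|t|\le4$. It has a maximum $x$ and a saddle $y$ on $c$. Since $\Sigma\setminus c$ is connected, arches exist with any positive numbers of maxima and minima. Hence any Morse function can be deformed to an arch over $c$, with a prescribed saddle arriving at $y$.

Fix an even function $\zeta\co\R\to[0,1]$ with $\zeta=1$ for $|t|\le2$, $\zeta=0$ for $|t|\ge3$, and $|\zeta'|\le2$.

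\begin{lemma}\label{lem:arch}
There is a loop of Morse functions, based at a given arch over $c$, whose transport has the following effect.
\begin{enumerate}
\item[(i)] If $c$ is one-sided, it reverses $o(x)$ and $o(y)$, and no other orientation.
\item[(ii)] If $c$ is two-sided and $o(x),o(y)$ disagree in the band, it adds $\pm2c^*$ to $a$, where $c^*\in H^1(\Sigma;\Z)$ is dual to $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Follow $\cos(s-\theta\zeta(t))-10t^2$ for $0\le\theta\le2\pi$, and return to the arch by linear interpolation. For $2\le|t|\le3$ the $t$-derivative never vanishes. So $x$ and $y$ travel once around $c$ while the other critical points stay fixed, which proves (i).

In case (ii), transport is induced by opposite Dehn twists along two curves parallel to $c$, one on each side. It therefore adds $\pm c^*$ times the difference of the values of $a$ on these curves. By (A2), this difference is $\pm2$.
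\end{proof}

Each statement about maxima has a counterpart for minima, obtained by reflecting in a horizontal plane. When $\Sigma$ is oriented, let the \textit{residue} $\rho(x)=\pm1$ be the value of $a$ on a small positive loop about $x$. The residues add up to zero. An extremum and a saddle have opposite residues exactly when their orientations $o$ agree.

Call a Morse function \textit{minimal} if it has one maximum and one minimum.

\begin{proposition}\label{prop:min}
Every path component of $\mathcal I_\omega$ is $[h,a]$ for some minimal $h$.
\end{proposition}

\begin{proof}
Start with a needle given by Lemma~\ref{lem:needle}, and suppose that it has at least two maxima. After transport, there is a saddle $y$ whose ascending separatrices end at distinct maxima $x,x'$. By the cancellation theorem of Morse theory, $y$ can be cancelled against either of them along a path with a single generic death.

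We can arrange that $o(y)$ agrees with $o(x)$ or with $o(x')$ along the corresponding separatrix. If $\Sigma$ is nonorientable, Lemma~\ref{lem:arch}(i) for minima reverses $o(y)$ without affecting the maxima. If $\Sigma$ is oriented, Lemma~\ref{lem:perm} suffices unless $x$, $x'$ and all the saddles have the same residue. But then, with $k$ saddles and $e$ extrema,
\[
\Bigl|\sum\rho\Bigr|\ge(k+2)-(e-2)=4-\chi(\Sigma)>0,
\]
which is impossible.

The death point has index zero, so $(a,o)$ induces an admissible pair at the moment of death. Realize it by Proposition~\ref{prop:h}, and vary the height while keeping $g$ fixed. Just before the death we obtain a needle with the transported pair. Just after it we obtain a needle with two fewer critical points. Minima are treated in the same way.
\end{proof}

\begin{lemma}\label{lem:shift}
Let $h$ be minimal. Suppose that $\Sigma$ is nonorientable, or that some saddle has the same residue as the maximum. Then $[h,a+2d]=[h,a]$ for all $d\in H^1(\Sigma;\Z)$.
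\end{lemma}

\begin{proof}
The classes $c^*$ of two-sided nonseparating simple closed curves generate $H^1(\Sigma;\Z)$. Transport to an arch over such a curve so that $o(x)$ and $o(y)$ disagree. In the oriented case this is possible by hypothesis, and otherwise by Lemma~\ref{lem:arch}(i) for the minimum. Run the loop of Lemma~\ref{lem:arch}(ii) in either direction, and transport back.
\end{proof}

Transport cannot change the residue of the maximum. The next deformation does. It creates additional critical points, but at each moment they are visible only from a thin set of directions.

\begin{proposition}\label{prop:flip}
Let $\Sigma$ be oriented of positive genus, and let $h$ be minimal. Then $[h,a]=[h',a']$ for some minimal $h'$, where the residue of the maximum is reversed and that of the minimum is unchanged.
\end{proposition}

\begin{proof}
We (a) build a model on a band, (b) insert it into the given needle, and (c) deform it.

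(a) Let $R_\theta$ be the rotation of the plane by $\theta$, and consider the figure eights
\[
\gamma_\theta(s)=R_\theta\bigl(\sin2(s+\theta),\,\cos(s+\theta)\bigr).
\]
Then $\gamma_0=(\sin2s,\cos s)$ and $\gamma_\pi=(-\sin2s,\cos s)$. Choose $\theta(t)$ equal to $0$ for $t\le-1$ and to $\pi$ for $t\ge1$. Choose an even function $k$ with $k=0$ on $[-1,1]$, $k''<0$ elsewhere, and $k'(2)\le-20$. For $|\lambda|\le1$ and $0\le\eta\le1$, define a map of the band $|t|\le4$ into $\R\times\R^2$ by
\[
F_{\lambda,\eta}(s,t)=\bigl(t,\,0,\,k(t)+\lambda t\zeta(t)\bigr)+\bigl(1-(1-\eta)\zeta(t)\bigr)\bigl(0,\gamma_{\theta(t)}(s)\bigr).
\]
It is an immersion for $\eta>0$, and it does not depend on $\lambda,\eta$ where $|t|\ge3$. Let $\nu(s,t)$ be the unit normal of the plane curve $\gamma_{\theta(t)}$. The vector $\bigl(-\ip{(0,\nu)}{\partial_tF},\,\nu\bigr)$ spans a normal line which is smooth in all variables, including at $\eta=0$.

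Let $v=(v_1,v_2,1)$ be close to the vertical. It spans the normal line exactly when $\nu$ is parallel to $(v_2,1)$ and $\ip v{\partial_tF}=0$. We examine the last equation.
\begin{itemize}
\item For $|t|\ge2$ it has no solution, because $k$ is steep.
\item For $1<|t|<2$ it reads $v_1+k'(t)+\lambda=0$, and has at most one solution $t$. For that $t$ the condition on $\nu$ gives two values of $s$.
\item For $|t|\le1$ it has no solution if $\eta=0$ and $v_1\ne-\lambda$. Nor does it have one if $\lambda=\pm1$ and $\eta\le\eta_0$, for a small $\eta_0>0$.
\end{itemize}
Let $B$ be the union of the sides $\eta=0$ and $\lambda=\pm1$ of the rectangle $[-1,1]\times[0,\eta_0]$. For parameters in $B$, almost every $v$ in a fixed neighbourhood of the vertical is thus normal at no more than two points.

For $\lambda=\pm1$ and $0<\eta\le\eta_0$, the height has exactly two critical points, a nondegenerate maximum at $s=0$ and a nondegenerate saddle at $s=\pi$. They lie on a copy of $\gamma_0$ when $\lambda=-1$ and on a copy of $\gamma_\pi$ when $\lambda=1$. The derivative of $\sin2s$ is positive at both values of $s$. So the two residues are opposite, and both are reversed when $\lambda$ changes from $-1$ to $1$.

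On the circle $c_+=\{t=4\}$, the line $dg(\ker dh)$ is spanned by $(\sin s,-2k'(4)\cos2s)$. This vector is a function of $\sin s$, so the class of the model vanishes on $c_+$.

(b) Place the band about a nonseparating curve $c$, and extend the height of $F_{-1,\eta_0}$ to a minimal Morse function, as for an arch. Let $x$ be the maximum of $h$. At least two critical points have residue $-\rho(x)$, so one of them is a saddle. Transport to the new function so that this saddle arrives in the band. We claim that we can arrange $a(c_+)=0$.

Suppose first that some saddle has residue $\rho(x)$. An immersion defines a function $q\co H_1(\Sigma;\Z/2)\to\Z/2$, which counts the full twists of the band about a simple closed curve. It is invariant under regular homotopy and satisfies $q(\alpha+\beta)=q(\alpha)+q(\beta)+\alpha\cdot\beta$ \cite{P1}. Hence we can choose $c$ with $q(c)=1$. On a level circle, $q$ is the turning number plus one. Since $c_+$ is isotopic in $\Sigma_h$ to a level circle, $a(c_+)$ is even, and Lemma~\ref{lem:shift} lets us make it zero.

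Otherwise all saddles have residue $-\rho(x)$. Then $\Sigma$ is a torus, and $\rho=\rho(x)\ind\nabla h$ at all four critical points. Give $\Sigma$ a flat metric, and let $\xi\in H^1(\Sigma_h;\Z)$ be the class of $\nabla h/|\nabla h|\co\Sigma_h\to S^1$. The class $a-\rho(x)\xi$ lies in $H^1(\Sigma;\Z)$ and is unchanged by transport. Choose $c$ in its kernel. The gradient is transverse to $c_+$, and an essential simple closed curve on a flat torus has turning number zero. Thus $\xi(c_+)=0$ and $a(c_+)=0$, as claimed.

After reflecting the second coordinate of the model if necessary, it has the same residues as $a$ and the same value on $c_+$. It therefore induces $a$ on the punctured band. By Proposition~\ref{prop:h} it extends to a needle of class $a$. Keeping this extension fixed outside the band, we obtain maps $f_{\lambda,\eta}\co\Sigma\to\R^3$.

(c) By (a) and \eqref{eq:stretch}, there is $\delta_0>0$ such that $\kappa(f_{\lambda,\eta}^\delta)<\omega$ for $(\lambda,\eta)\in B$ and $\delta\le\delta_0$. Fix $\delta=\delta_0$. The total curvature is continuous on the closed rectangle, because the normal lines are smooth there. So the bound persists when the bottom side of $B$ is pushed to a small positive $\eta$. The resulting path consists of immersions, and hence $[f_{-1,\eta_0}]=[f_{1,\eta_0}]$.
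\end{proof}

\section{Integral geometry}

We next prove an inequality for lines in the plane, and a principle which carries it to higher dimensions.

Let $C\subset\R^2$ be a compact convex set with interior points. Put $e(\theta)=(\cos\theta,\sin\theta)$ and $H(\theta)=\max_{x\in C}\ip x{e(\theta)}$. The oriented lines meeting $C$ form the annulus
\[
\mathcal A=\{(\theta,t)\in(\R/2\pi\Z)\times\R:\ -H(\theta+\pi)\le t\le H(\theta)\}.
\]
The free involution $\iota(\theta,t)=(\theta+\pi,-t)$ exchanges its \textit{top} and \textit{bottom} boundary circles.

A Lipschitz path $(\theta,t)$ in $\mathcal A$ is \textit{pivoting} if at almost every moment there is $x\in C$ with $t=\ip x{e(\theta)}$ and $\dot t=\ip x{e'(\theta)}\dot\theta$. Its \textit{length} is $\ell=\int|\dot\theta|$. The boundary circles are pivoting, and these notions do not depend on the origin of $\R^2$. A \textit{crossing of type $(\alpha,\alpha')$} is a pivoting path from $(\alpha,H(\alpha))$ to $\iota(\alpha',H(\alpha'))$.

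\begin{lemma}\label{lem:cross}
Two crossings of types $(\alpha,\alpha')$ and $(\beta,\beta')$ have total length at least $\|\alpha+\alpha'-\beta-\beta'\|$.
\end{lemma}

\begin{proof}
Prolong one crossing along the boundary by the length $\pi-\|\alpha+\alpha'-\beta-\beta'\|$. We may then assume that $\alpha+\alpha'-\beta-\beta'\equiv\pi\pmod{2\pi}$, and must show that the total length is at least $\pi$.

Write $\alpha'\equiv\alpha+\pi+2a$ and $\beta'\equiv\beta+\pi+2b$ with $|a|,|b|\le\pi/2$. The lengths are at least $2|a|$ and $2|b|$, so we may assume $|a|+|b|<\pi/2$. The reverse of the $\iota$-image of a crossing has the two entries of its type exchanged. Using this if necessary, we have for some $\theta_0$
\[
\alpha=\theta_0-a,\quad\beta=\theta_0+\tfrac\pi2-b,\quad\alpha'=\theta_0+\pi+a,\quad\beta'=\theta_0+\tfrac{3\pi}2+b.
\]
The four consecutive gaps lie in $(0,\pi)$, and opposite gaps add up to $\pi$.

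For $\eta>0$, the four lines $\ip x{e(\theta)}=H(\theta)+\eta$ at these angles therefore bound a quadrilateral about $C$ whose opposite angles are supplementary. It is inscribed in a circle. Put the origin at its centre, and let $R$ be its radius. The arcs cut off by the sides fill the circle, so
\[
\sum_{\theta=\alpha,\beta,\alpha',\beta'}\arccos\frac{H(\theta)+\eta}R=\pi.
\]
Along a pivoting path $|\dot t|\le\sqrt{R^2-t^2}\,|\dot\theta|$, so the length is at least the change in $\arccos(t/R)$. Hence the total length is at least $2\pi-\sum\arccos(H(\theta)/R)$. As $R$ is bounded below, this tends to $\pi$ when $\eta\to0$.
\end{proof}

Let $\Delta\subset\mathcal A$ be closed, $\iota$-invariant and contain $\partial\mathcal A$. Suppose that there is a nonempty finite set $\Theta=\Theta+\pi$ of angles over which $\Delta$ is finite, and that over each complementary interval $\Delta$ is a finite union of disjoint pivoting graphs.

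\begin{lemma}\label{lem:plane}
Let $\phi\co\mathcal A\setminus\Delta\to\{0,1\}$ be locally constant and $\iota$-invariant. For $\theta\notin\Theta$, let $b(\theta)$ be the value of $\phi(\theta,\cdot)$ just below the top, and let $V(\theta)$ be its number of jumps. Then
\[
\int_0^{2\pi}V\,d\theta\ge2\,\Bigl\|\int_0^{2\pi}b\,d\theta\Bigr\|.
\]
\end{lemma}

\begin{proof}
The closures of the graphs across which $\phi$ jumps are the edges of a finite network of length $\int V$. Direct an edge towards increasing $\theta$ if $\phi=1$ above it, and the other way otherwise. At an interior vertex, as many edges leave as arrive. At a top vertex over $\theta$, the excess of leaving edges is $J(\theta)=b(\theta+0)-b(\theta-0)$. Note that
\[
\sum J(\theta)=0,\qquad\sum\theta\,J(\theta)\equiv-\int b\pmod{2\pi}.
\]
For each edge $E$, the reverse of $\iota(E)$ is another directed edge $E^*$.

Start at the boundary and follow unused edges until the boundary is reached again, marking both $E$ and $E^*$ as used at each step. We cannot be stopped at an interior vertex $z$: since $\iota(z)\ne z$, one more arriving than leaving edge has been used there. Repeat until all edges meeting the boundary are used. We obtain pairs of paths $\gamma_i,\gamma_i^*$, with no edge repeated, so $2\sum\ell(\gamma_i)\le\int V$.

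There are three kinds of pairs. If one member runs from top to top, the pair contributes to $\sum\theta J(\theta)$ an angle of norm at most $\ell(\gamma_i)$. If both run from top to bottom, then $\gamma_i$ is a crossing of some type $(\alpha,\alpha')$, and the contribution is $\alpha+\alpha'$. If both run from bottom to top, the reverse of $\gamma_i$ is a crossing of some type $(\beta,\beta')$, and the contribution is $-\beta-\beta'$. Since $\sum J=0$, the last two kinds are equally numerous. Matching them and applying Lemma~\ref{lem:cross} gives $\|\int b\|\le\sum\ell(\gamma_i)$.
\end{proof}

Let $F$ be a bounded Borel function on $\R^r\setminus\{0\}$, positively homogeneous of degree zero. Write $\widehat F(S)$ for its mean under the centred Gaussian with covariance $S$. The next lemma degenerates $S$ while respecting a second mean, in the spirit of stochastic localization \cite{El}.

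\begin{lemma}\label{lem:gauss}
Let $r\ge3$, let $F,G$ be two such functions, and let $\psi\co\R\to\R$ be continuous. Put $W=\widehat F-\psi(\widehat G)$. For every positive definite $S$ there are positive definite matrices $S_k$ of trace one, converging to a singular matrix, with $\limsup W(S_k)\le W(S)$.
\end{lemma}

\begin{proof}
Suppose not. The function $W$ is invariant under scaling, and on the matrices of trace one its lower limit at the boundary exceeds $W(S)$. This persists under uniformly small changes of $W$. So we may take $\psi$ smooth and assume that, for some $\eta>0$,
\[
W_\eta=W-\eta\sum_{i,j}(\widehat E_{ij})^2,\qquad E_{ij}(v)=v_iv_j/|v|^2,
\]
has a minimum at a positive definite matrix. Change linear coordinates so that this matrix is the identity. The $E_{ij}$ then span the quotients of all quadratic forms by one positive definite form $q_0$.

Use $Q=S^{-1}$ as the variable. The means are integrals over the unit sphere against the probability density $k_Q(v)=(\det Q)^{1/2}\ip{Qv}v^{-r/2}$. For a traceless symmetric $A$, at the identity we have
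\[
\partial_Ak=-\tfrac r2\ip{Av}v,\qquad\partial_A^2k=\tfrac{r(r+2)}4\ip{Av}v^2-\tfrac12\tr A^2.
\]
Write $\partial_A\widehat G=\tr(PA)$, and rotate so that $P$ is diagonal. Since $r\ge3$, there is a nonzero traceless $X=\operatorname{diag}(x_i)$ with $\tr(PX)=0$. Let $\mathcal F$ consist of $X$ and the matrices of the forms $(x_i-x_j)v_iv_j$ for $i<j$. Then $\partial_A\widehat G=0$ for all $A\in\mathcal F$, and Lagrange's identity gives
\[
\sum_{A\in\mathcal F}\ip{Av}v^2=|v|^2\sum_ix_i^2v_i^2.
\]
On the unit sphere, $\sum_{\mathcal F}\partial_A^2k$ is therefore a quadratic form. Its mean is zero, because each $k_Q$ has mean one. Hence it equals $\partial_Bk$ for some traceless $B$.

The operator $\mathcal L=\sum_{\mathcal F}\partial_A^2-\partial_B$ thus annihilates every mean at the identity. It annihilates $\psi(\widehat G)$ as well, because $\partial_A\widehat G=0$ for $A\in\mathcal F$. So
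\[
\mathcal LW_\eta=-2\eta\sum_{A\in\mathcal F}\sum_{i,j}(\partial_A\widehat E_{ij})^2.
\]
This is negative, since $\partial_X\widehat E<0$ for $E=\ip{Xv}v/q_0(v)$. At a minimum, however, $\mathcal LW_\eta\ge0$.
\end{proof}

\section{The cost of a regular homotopy}

Let $m\ge2$ be even, and let $f\co S^m\to\R^{m+1}$ be an immersion. Its Gauss map $N$, determined by the orientation, has degree one. Put $h_v=\ip fv$. We say that $v$ is \textit{Morse} if $h_v$ is, and then write $n(v)$ for its number of critical points. Let $\sigma$ be the uniform probability measure on directions, and put $\bar n(f)=\int n\,d\sigma$. This is a constant multiple of $\int|\det dN|$; for $m=2$ we have $\kappa=2\pi\bar n$. For any $v$, let $n_*(v)$ be the lower limit of $n$ over Morse directions tending to $v$. The function $n_*$ is even and lower semicontinuous, and extends $n$.

A local maximum $x$ of $h_v$ has \textit{type} $\varepsilon=\pm1$ if $N(x)=\varepsilon v$. A type \textit{occurs at $v$} if some absolute maximum of $h_v$ has that type. Let $U_\pm$ be the set of directions at which only the type $\pm1$ occurs, and let $\Gamma$ be the set where both occur. Membership in $U_\pm$ is an open condition on $(f,v)$, so $\sigma(U_\pm)$ is lower semicontinuous in $f$. Put
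\[
I(f)=[\sigma(U_+),\,1-\sigma(U_-)],\qquad\psi(p)=2+4\min\{p,1-p\}.
\]

A regular level $h_v=t$ divides the sphere into two caps. We count the upper one by local degrees:
\[
\tau(v,t)=\deg\bigl(N|_{\{h_v>t\}},v\bigr)-\deg\bigl(N|_{\{h_v>t\}},-v\bigr).
\]
This integer is locally constant in $(v,t)$. On the closed sphere the same count vanishes, so the two caps give the same answer:
\begin{equation}\label{eq:cap}
\tau(-v,-t)=\tau(v,t).
\end{equation}
For Morse $v$, each critical point above the level contributes $\pm1$ to $\tau$. A local maximum contributes its type, since $m$ is even and hence $\det dN>0$ there. We extend all these notions to nonzero vectors $v$ by scaling.

\begin{lemma}\label{lem:count}
Let $t_0>\dots>t_k$ be regular values in the range of $h_v$, and put $\tau_i=\tau(v,t_i)$. If $\varepsilon$ occurs at $v$ and $\varepsilon'$ occurs at $-v$, then
\[
n_*(v)\ge2+|\varepsilon-\tau_0|+\sum_{i=1}^k|\tau_{i-1}-\tau_i|+|\tau_k-\varepsilon'|.
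\]
In particular, $n_*(v)\ge4$ unless $v$ and $-v$ both lie in $U_+$ or both lie in $U_-$.
\end{lemma}

\begin{proof}
Choose a compact neighbourhood $D$ of the absolute maxima of type $\varepsilon$ on which $\varepsilon\ip Nv>0$ and $h_v>t_0$. For a Morse $w$ close to $v$, the maximum of $h_w|_D$ is interior, has type $\varepsilon$, and lies above $t_0$. The other critical points above $t_0$ contribute $\tau_0-\varepsilon$, so there are at least $|\varepsilon-\tau_0|$ of them. By \eqref{eq:cap}, the same argument applies below $t_k$. Between $t_i$ and $t_{i-1}$ there are at least $|\tau_{i-1}-\tau_i|$ critical points.
\end{proof}

For $m=2$ and $p=1/2$, the following theorem sharpens the inequality in \cite{Bor} to a strict one.

\begin{theorem}\label{thm:ineq}
For every $p\in I(f)$ we have $\bar n(f)\ge\psi(p)$. The inequality is strict if $0<p<1$.
\end{theorem}

\begin{proof}
We treat (a) polynomial immersions, (b) smooth immersions, and (c) equality.

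(a) Let $f$ be polynomial. We use the standard theorems on semialgebraic sets: uniform finiteness, Sard's theorem, cell decomposition and choice \cite{BCR}. In particular, $n_*$ is bounded. Let $\mu$ be the law of the direction of a nonzero centred Gaussian vector. We show, by induction on the rank $r$ of its covariance, that
\begin{equation}\label{eq:claim}
\int n_*\,d\mu\ge\psi(p)\qquad\text{whenever}\quad\mu(U_+)\le p\le1-\mu(U_-).
\end{equation}
The case $\mu=\sigma$ is the required inequality.

If $r=1$, then $\mu$ is carried by a pair $\pm v$. By Lemma~\ref{lem:count}, either $n_*(v)\ge4$, or $p\in\{0,1\}$ and $n_*(v)\ge2$.

If $r=2$, then $\mu$ is the law of the direction of $v(\theta)=v_1\cos\theta+v_2\sin\theta$, where $v_1,v_2$ are independent and $\theta$ is uniform. Put $g=(h_{v_1},h_{v_2})$, and let $C$ be the convex hull of $g(S^m)$. Let $\Delta\subset\mathcal A$ consist of the pairs $(\theta,t)$ for which $t$ is a critical value of $h_{v(\theta)}$. As a subset of $S^1\times\R$ it is compact and semialgebraic, with finite fibres. Away from finitely many angles it is therefore a union of disjoint graphs $t=\ip{g(x(\theta))}{e(\theta)}$, where $x(\theta)$ is a $C^1$ family of critical points. Differentiation shows that these graphs are pivoting.

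For $i=0,1$, let $\phi_i(\theta,t)$ be the indicator of $\tau(v(\theta),t)\ge i$. By \eqref{eq:cap}, Lemma~\ref{lem:plane} applies to $\phi_i$; let $b_i,V_i$ be the corresponding functions. Choose measurably a type occurring at $v(\theta)$, so that the indicator $\lambda(\theta)$ of the choice $+1$ has integral $2\pi p$. Lemma~\ref{lem:count} gives, for almost all $\theta$,
\[
n_*(v(\theta))-2\ge\sum_{i=0,1}\Bigl(|\lambda-b_i|(\theta)+V_i(\theta)+|\lambda-b_i|(\theta+\pi)\Bigr).
\]
By Lemma~\ref{lem:plane}, the integral of each summand is at least
\[
2\int|\lambda-b_i|+2\,\Bigl\|\int b_i\Bigr\|\ge2\|2\pi p\|=4\pi\min\{p,1-p\}.
\]
Dividing by $2\pi$ proves \eqref{eq:claim}.

Let $r\ge3$. Let $G$ be $1$ on $U_+$, $0$ on $U_-$, and a constant in $[0,1]$ on $\Gamma$, chosen so that $\int G\,d\mu=p$. Apply Lemma~\ref{lem:gauss} to $F=n_*$ and $G$ on the range of the covariance. We obtain laws $\mu_k$ converging weakly to a law $\mu'$ of smaller rank, and we may assume that $p_k=\int G\,d\mu_k$ converges to some $p'$. Since $U_\pm$ are open, $\mu'(U_+)\le p'\le1-\mu'(U_-)$. Lower semicontinuity and the induction hypothesis give
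\[
\int n_*\,d\mu-\psi(p)\ge\limsup_k\Bigl(\int n_*\,d\mu_k-\psi(p_k)\Bigr)\ge\int n_*\,d\mu'-\psi(p')\ge0.
\]

(b) Let $f$ be smooth, and let $s_0,\eta>0$ be small. The parallel immersions $f+sN$, $|s|\le s_0$, have Gauss map $N$. If the type $+1$ occurs at $v$ for $f$, then it is the only one that occurs for $f+s_0N$. Hence $\sigma(U_+)\ge p$ at $s=s_0$. Likewise $\sigma(U_-)\ge1-p$ at $s=-s_0$.

Approximate $f$ and $N$ in $C^2$ by polynomials. We get a path $f_s$ of polynomial immersions with $\bar n(f_s)<\bar n(f)+\eta$, such that $\sigma(U_+)>p-\eta$ at one end and $\sigma(U_-)>1-p-\eta$ at the other. The conditions $\sigma(U_+)>p+\eta$ and $\sigma(U_-)>1-p+\eta$ are open and exclude each other, and each fails at one end. So both fail for some $s$, and then $I(f_s)$ meets $[p-\eta,p+\eta]$. By (a), $\bar n(f)+\eta\ge\psi(p)-4\eta$. Now let $\eta\to0$.

(c) Suppose that $0<p<1$ and $\bar n(f)=\psi(p)$. Then $\Gamma\ne\emptyset$, because the sphere of directions is connected. Put $Z=\Gamma\cup(-\Gamma)$ and $\nu(v)=\#N^{-1}(v)$, so that $n(v)=\nu(v)+\nu(-v)$.

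Let $Y$ be a vector field compactly supported in $S^m\setminus Z$, with flow $\Phi_s$. We move $f$ by the contact transformation covering $\Phi_s$. Write $f=uN+y$ with $y\perp N$, so that $du=\ip y{dN}$. Put
\[
N_s=\Phi_s\circ N,\qquad y_s=\bigl((d\Phi_s)_N^{-1}\bigr)^{T}y,\qquad f_s=uN_s+y_s.
\]
Then $\ip{df_s}{N_s}=du-\ip{y_s}{dN_s}=0$. So for small $s$ the map $f_s$ is an immersion with Gauss map $N_s$.

Its sets $U_\pm$ are those of $f$. On the compact set $\pm\operatorname{supp}Y$ this follows from openness. For any other $v$, the critical points of $h_v$, their values and their normals are unchanged. By (b), the function $\bar n(f_s)=2\int\nu\operatorname{Jac}\Phi_s\,d\sigma$ has a minimum at $s=0$. Hence $\int\nu\operatorname{div}Y\,d\sigma=0$ for all $Y$, and $\nu$ is almost everywhere constant on each component of $S^m\setminus Z$. So is $n$. Each component has a boundary point in $Z$, and $n_*\ge4$ on $Z$. Thus $n\ge4$ almost everywhere. As $\psi(p)\le4$, we get $n(v)=4$ for all Morse $v$.

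Let $v$ be Morse and close to a point of $\Gamma$. By the proof of Lemma~\ref{lem:count}, $h_v$ has a local maximum of each type, and $h_{-v}$ has one of a type independent of $v$. At these three points $\det dN>0$. Since $N$ has degree one, $\det dN<0$ at the fourth critical point. The number $k$ of points of $N^{-1}(v)$ with $\det dN>0$ is therefore independent of $v$, and so are $\nu(v)=2k-1$ and $\nu(-v)=4-\nu(v)$.

It follows that $\nu$ is almost everywhere constant near every direction, and hence on the whole sphere. Then $\nu=2$ almost everywhere. This is impossible for a map of degree one.
\end{proof}

If $\bar n(f)\le4$, then $1/2\notin I(f)$ by Theorem~\ref{thm:ineq}. So exactly one of $\sigma(U_+)$ and $\sigma(U_-)$ exceeds $1/2$. We call the corresponding sign the \textit{sign} of $f$. It is locally constant, by lower semicontinuity, and a reflection reverses it. This proves the following.

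\begin{corollary}\label{cor:sign}
A regular homotopy between immersions of opposite signs passes through an immersion with $\bar n>4$. In particular, this holds for every eversion of $S^2$ or $S^6$.
\end{corollary}

For round spheres we use the known upper bound.

\begin{theorem}[Ekholm {\cite[Theorem~1.1]{E2}}]\label{thm:ekholm}
For every $\varepsilon>0$ there is a regular homotopy from the round sphere in $\R^3$ to the oppositely oriented round sphere along which $\kappa<8\pi+\varepsilon$.
\end{theorem}

\begin{theorem}\label{thm:main}
Let $f_0,f_1$ be regularly homotopic immersions of a closed connected surface $\Sigma$ into $\R^3$.
\begin{enumerate}
\item[(i)] Suppose that $\Sigma=S^2$, that both total curvatures are less than $8\pi$, and that the signs are opposite. Then $\cost(f_0,f_1)=8\pi$, and no regular homotopy attains this value.
\item[(ii)] In all other cases, $\cost(f_0,f_1)=\max\{\kappa(f_0),\kappa(f_1)\}$.
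\end{enumerate}
\end{theorem}

\begin{proof}
Let $\omega>\max\{\kappa(f_0),\kappa(f_1)\}$. By Proposition~\ref{prop:min} and transport, $f_i\in[h,a_i]$ for one minimal function $h$, which we may choose.

First let $\Sigma=S^2$, with $h$ the standard height. There are only two admissible classes, those of $j$ and $j^*$. Since the ellipsoids $j^\delta$ and $(j^*)^\delta$ have $\kappa=4\pi$, every element of $\mathcal I_\omega$ is joined in $\mathcal I_\omega$ to $j$ or to $j^*$. If $\omega\le8\pi$, Corollary~\ref{cor:sign} shows that there are exactly two path components, distinguished by the sign. If $\omega>8\pi$, Theorem~\ref{thm:ekholm} shows that there is only one. Together with Corollary~\ref{cor:sign}, this proves both statements for the sphere.

For the other surfaces it suffices to show that $[h,a_0]=[h,a_1]$. Over $\Sigma_h$, the differentials of two needles with height $h$ differ, up to homotopy, by a field of rotations about the vertical axis, of class $a_1-a_0$. Since our needles are regularly homotopic, this field is null-homotopic in $SO(3)$. Hence
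\[
a_1-a_0=2d,\qquad d\in H^1(\Sigma_h;\Z).
\]
This remains true after any change of the $a_i$ which preserves $[h,a_i]$. On a small loop about a critical point, $d$ is $0$ if the two orientations $o$ agree there, and $\pm1$ otherwise.

Let $\Sigma$ be oriented of positive genus. By Proposition~\ref{prop:flip} and its counterpart for the minimum, we may assume that both classes have residue $+1$ at the maximum and $-1$ at the minimum. Half of the saddles then have residue $+1$. By Lemma~\ref{lem:perm}, we may assume that all the residues of $a_0$ and $a_1$ agree. Then $d\in H^1(\Sigma;\Z)$, and Lemma~\ref{lem:shift} applies.

Let $\Sigma$ be nonorientable. The small loops add up to zero modulo $2$, so the orientations disagree at an even number of critical points. Lemma~\ref{lem:arch}(i) reverses the orientations at any pair consisting of an extremum and a saddle. There is at least one saddle, so such pairs generate all subsets of even size. We may therefore make all the orientations agree. Again $d\in H^1(\Sigma;\Z)$, and Lemma~\ref{lem:shift} completes the proof.
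\end{proof}

\begin{remark}
Proposition~\ref{prop:min} shows that Pinkall's infimum $2\pi(4-\chi(\Sigma))$ can be approached from any immersion $f$ without ever exceeding $\kappa(f)+\varepsilon$. We have not determined when the infimum in Theorem~\ref{thm:main}(ii) is attained, nor whether the bound of Corollary~\ref{cor:sign} is sharp for $S^6$.
\end{remark}

\end{document}
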